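\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Minimum Description Length Principle in Supervised Learning without Typical Sets: Sharp Risk Bounds for Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the risk of a minimum description length (MDL) estimator with a design-dependent penalty is bounded by the redundancy of its two-stage code. Kawakita and Takeuchi obtained such a bound conditionally on a typical set, and applied it to the column-normalized lasso with Gaussian features. We remove the conditioning and the normality, and we prove matching lower bounds. Let $n$ be the sample size, $p$ the number of features, and $\mu$ the regularization coefficient, scaled so that its usual order is $\sqrt{\log p}$. Over all distributions of the features, the largest ratio of the Hellinger risk of lasso to its redundancy is of exact order $1+\min\{(\log 4p)^{3/2}/\mu,\ n/\mu^2\}$, for all $n$, $p$ and $\mu\ge2\sqrt{\log 4p}$. The usual tuning can therefore lose a factor $\log p$. If unusually large features are discarded at prediction time, then $\mu$ of order $\sqrt{\log p}$ bounds the risk by the redundancy for every distribution. For the R\'enyi divergence no distribution-free bound exists. With Gaussian features we prove the unconditional R\'enyi bound and find the optimal constant in $\mu$ for every order $\lambda\in(0,1)$. For $\lambda\le3/4$ the threshold is $\sqrt{2\log 4p}$.
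\end{abstract}

\section{Introduction}
The prediction error of lasso \cite{tib} with random design has been bounded under many different conditions on the features. Examples are boundedness or tail conditions \cite{bmn,chat}, moment conditions \cite{lm,oli}, and normality \cite{zkss}. The MDL principle suggests that far less should be needed. Barron and Cover's theory (BC theory) \cite{bc} bounds the risk of a two-stage MDL estimator by the redundancy of its code, at every sample size and essentially without regularity conditions.

BC theory meets an obstacle in supervised learning when the code depends on the design. This happens for lasso as soon as the columns are normalized. Kawakita and Takeuchi \cite{kt} dealt with the obstacle by restricting the design to a typical set. Their result leaves three questions. First, the risk is conditional on the typical set, and they regarded the unconditional R\'enyi risk as apparently out of reach. Second, their application to lasso needs Gaussian features, and they posed the non-normal case as the next problem. Third, they need a larger regularization coefficient than codelength validity requires, and it was not known whether this is necessary.

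In this paper we answer these questions for i.i.d.\ data. We first give an unconditional risk bound for general models. For lasso we then determine, up to absolute constants, the worst-case ratio of Hellinger risk to redundancy over \emph{all} feature distributions. It turns out that the usual tuning is not sufficient. Lasso can select features whose rare large values have not yet appeared in the sample, and the critical coefficient has order $\min\{(\log p)^{3/2},\sqrt n\}$. We show that the usual order $\sqrt{\log p}$ is restored for every distribution by a simple truncation at prediction time. It is also restored for lasso itself when each feature has bounded kurtosis. Finally, we show that the R\'enyi bound is false for general features, and we obtain it with the optimal coefficient for Gaussian features.

Section \ref{setting} fixes the setting, and Section \ref{review} reviews earlier work. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. Section \ref{concl} concludes. The published results that we use are listed in the Appendix.

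\section{MDL Estimator in Supervised Learning}\label{setting}
Let $(x_i,y_i)$, $i=1,\dots,n$, be i.i.d.\ from $q_*(x)p_*(y|x)$. Given a model $p_\theta(y|x)$ and a penalty $L(\theta|x^n)$, the estimator $\hth$ minimizes $-\log p_\theta(y^n|x^n)+L(\theta|x^n)$. Write the minimum as $-\log p_2(y^n|x^n)$. The regret and the redundancy are
\[
\reg:=\log\frac{p_*(y^n|x^n)}{p_2(y^n|x^n)},\qquad \Red:=E[\reg].
\]
For two densities let $h^2(r,r'):=\int(\sqrt r-\sqrt{r'})^2\le 2$. For $\lambda\in(0,1)$ put $\beta:=1-\lambda$. Our losses are the single-sample squared Hellinger distance and R\'enyi divergence,
\[
d_H^2(p_*,r):=E_{q_*}h^2\big(p_*(\cdot|x),r(\cdot|x)\big),\qquad
d_\lambda(p_*,r):=-\frac1\beta\log E_{q_*}\!\int p_*(y|x)^\lambda r(y|x)^{\beta}dy .
\]

In the lasso setting, $x\in\mathbb R^p$, $p_\theta(\cdot|x)=\cN(x^T\theta,\sigma^2)$ and $p_*=p_{\theta^*}$. The variance is known, and we rescale so that $\sigma=1$. Thus $Y=X\theta^*+\varepsilon$ with $\varepsilon\sim\cN(0,I_n)$. Let $X_j$ be the $j$th column of $X$, and let $\|\cdot\|$ be the Euclidean norm. The penalty is
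\[
L(\theta|x^n)=\mu N(\theta)+\mu_2,\qquad N(\theta):=\sum_{j=1}^p\|X_j\|\,|\theta_j|,
\]
with $\mu>0$ and $\mu_2\ge0$. The coefficient $\mu_1$ of the $\epsilon$-risk valid penalty in \cite{kt} equals $\sqrt n\,\mu$. The constant $\mu_2$ does not affect $\hth$. If the minimizer is not unique, we take any measurable choice whose active columns (those with $\hth_j\ne0$) are linearly independent. A minimizer with smallest support has this property. We write
\[
\Lambda:=\log 4p,\quad f^*:=X\theta^*,\quad \hat f:=X\hth,\quad \hat N_j:=\|X_j\||\hth_j|,\quad \hat N:=\sum_j\hat N_j,\quad \hat s:=\#\{j:\hth_j\ne0\}.
\]
For nonzero columns put $v_j:=X_j/\|X_j\|$, and let $\xi:=\max_j|\ip{\varepsilon}{v_j}|$. Then $\Pr(\xi>t\,|\,X)\le pe^{-t^2/2}$. The optimality conditions are $|\ip{Y-\hat f}{v_j}|\le\mu$, with equality for active columns. We also use
\begin{equation}\label{hel}
h^2\big(\cN(a,1),\cN(b,1)\big)=2\big(1-e^{-(a-b)^2/8}\big)\le\tfrac14(a-b)^2 .
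\end{equation}
The middle expression is a $1$-Lipschitz function of $a-b$.

\section{Barron and Cover's Theory and Its Extensions}\label{review}
BC theory \cite{bc} treats countable parameter sets. Barron et al.\ \cite{bhll} and Chatterjee and Barron \cite{cb} extended it to continuous parameters by comparing the penalty with a discrete code. For a fixed design, their risk valid penalties satisfy $E\sum_{i\le n}d_\lambda(p_*,p_{\hth}|x_i)\le\Red$, where the divergences are evaluated at the training inputs. For lasso, $p_2(\cdot|x^n)$ is a sub-probability density if $\mu\ge\sqrt{2\Lambda}$ and $\mu_2\ge\log2$ \cite{cb}. This property is called codelength validity.

Kawakita and Takeuchi \cite{kt} require the comparison only for $x^n$ in a typical set $A$, with a code that does not depend on $x^n$. With $\beta=1-\lambda$, which is the tightest choice, their main theorem gives
\begin{equation}\label{ktbound}
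E\big[n\,d_\lambda(p_*,p_{\hth})\,\big|\,A\big]\le E[\reg\,|\,A]+\frac1\beta\log\frac1{\Pr(A)} .
\end{equation}
For lasso with $q_*=\cN(0,\Sigma)$ they verify the requirement when $\mu_2\ge(\log 2)/\beta$ and
\begin{equation}\label{ktmu}
\mu^2\ge\frac{\lambda+8\sqrt{1-\epsilon^2}}{4\beta(1-\epsilon)}\,\Lambda\ \ge\ \frac{8+\lambda}{8(1-\lambda)}\cdot2\Lambda .
\end{equation}
Here $A$ is the event that every $\|X_j\|^2/(n\Sigma_{jj})$ lies in $[1-\epsilon,1+\epsilon]$. Their unconditional corollary concerns the $\alpha$-divergence of the whole sample, which is bounded by a constant.

Later work has treated general penalties \cite{bk}, bounds in terms of a normalizing integral \cite{gm}, and specially designed codes for linear regression \cite{tt}. For Gaussian features, Zhou et al.\ \cite{zkss} proved sharp high-probability relations between test error, training error and norm. To our knowledge, no earlier work gives a redundancy bound for the column-normalized lasso under arbitrary features, or determines the coefficients for which such a bound holds.

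\section{Main Results}\label{main}
\subsection{A Risk Bound without Typical Sets}
Let $x_{n+1},\dots,x_{2n}$ be further independent draws from $q_*$. They are used only in the analysis.

\begin{definition}[symmetric code]
A symmetric code has a countable index set and lengths $\tilde L(k)$ with $\sum_ke^{-\tilde L(k)}\le1$. For each $k$ it specifies densities $r_{k,1},\dots,r_{k,2n}$ of $y$, which may depend on $x^{2n}$. Exchanging $x_i$ with $x_{n+i}$ must exchange $r_{k,i}$ with $r_{k,n+i}$ and leave the other densities unchanged. The cost of a conditional density $\hat p$ is
\[
K:=\inf_k\Big\{\sum_{i=1}^{2n}h^2\big(\hat p(\cdot|x_i),r_{k,i}\big)+\tilde L(k)\Big\}.
\]
\end{definition}

\begin{theorem}[risk bound]\label{general}
For every $q_*$, every symmetric code, every estimator $\hat p$ based on $(x^n,y^n)$ and every $\eta>0$,
\[
nE\,d_H^2(p_*,\hat p)\le(1+\eta)^3E\Big[H+\frac2\eta K\Big],\qquad H:=\sum_{i=1}^nh^2\big(p_*(\cdot|x_i),\hat p(\cdot|x_i)\big).
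\]
In particular, if $\hat p=p_{\hth}$ and the penalty is risk valid with $\lambda=1/2$ for each fixed design, then $EH$ can be replaced by $\Red$.
\end{theorem}

Both the penalty and the code may depend on the design, and there is no conditioning. Coding on a doubled sample is a known device \cite{catoni,hcb}, and the proof of Theorem \ref{general} is the usual symmetrization. The difficulty is to bound $K$ by a penalty that involves only the training inputs, because the additional inputs can be arbitrarily larger. We do this next.

\subsection{Lasso with Arbitrary Random Design}
\begin{theorem}[worst-case ratio of risk to redundancy]\label{ratio}
There are absolute constants $C_0,c_0>0$ with the following property. Let $n,p\ge1$ and $\mu\ge2\sqrt\Lambda$, and put
\[
\Gamma:=\min\big\{\Lambda^{3/2}/\mu,\ n/\mu^2\big\}.
\]
\begin{itemize}
\item[(a)] If $\mu_2\ge C_0$, then for every distribution $q_*$ on $\mathbb R^p$ and every $\theta^*$,
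\[
nE\,d_H^2(p_*,p_{\hth})\le\max\{1,C_0\Gamma\}\,\Red .
\]
\item[(b)] If $\mu_2=C_0$, there are a finitely supported $q_*$ and a $\theta^*$ with at most two nonzero entries such that
\[
nE\,d_H^2(p_*,p_{\hth})\ge c_0\max\{1,\Gamma\}\,\Red .
\]
\end{itemize}
\end{theorem}

In this range of $\mu$, the risk is therefore at most the redundancy for every design if $\mu$ exceeds a large multiple of $\min\{\Lambda^{3/2},\sqrt n\}$. It is not if $\mu$ is below a small multiple. For $\mu$ of order $\sqrt\Lambda$ and $n\ge\Lambda^2$, the worst-case ratio has exact order $\Lambda$.

Taking $\theta=\theta^*$ in the definition of $p_2$ gives
\[
\Red\le\mu\sqrt n\sum_{j:\theta_j^*\ne0}|\theta^*_j|\,(Ex_j^2)^{1/2}+\mu_2,
\]
where $x_j$ is the $j$th coordinate of $x\sim q_*$. This is an explicit rate in which the irrelevant features need not have any moments.

The extra factor in Theorem \ref{ratio} can be removed. Define the truncated predictor
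\[
\hat p^{\,\rm tr}(\cdot|x):=\cN\Big(\sum_j\hth_jx_j1\{|x_j|\le\tau_j\},\,1\Big),\qquad \tau_j:=\|X_j\|/\sqrt\Lambda .
\]
It uses the same coefficients $\hth$, and $\Red$ is still the redundancy of lasso.

\begin{theorem}[bounds with the usual tuning]\label{usual}
There is an absolute constant $C_0$ such that the following hold for all $n,p,\theta^*$ whenever $\mu\ge C_0\sqrt\Lambda$ and $\mu_2\ge C_0$.
\begin{itemize}
\item[(a)] For every $q_*$, we have $nE\,d_H^2(p_*,\hat p^{\,\rm tr})\le\Red$.
\item[(b)] If $Ex_j^4\le k_4(Ex_j^2)^2<\infty$ for every $j$ and $n\ge9k_4\Lambda$, then $nE\,d_H^2(p_*,p_{\hth})\le\Red$.
\end{itemize}
\end{theorem}

Part (b) assumes nothing about the dependence between features. The order $\sqrt\Lambda$ is optimal in both parts, since Section \ref{sharp} shows that $\Red$ can be negative for Gaussian features when $\mu=\kappa\sqrt{2\Lambda}$ with $\kappa<1$.

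Two lemmas lie behind the upper bounds. The first controls the number of selected features by the penalty.

\begin{lemma}\label{df}
For every fixed $X$, with expectations over $\varepsilon$,
\begin{equation}\label{dfb}
E\hat s\le\tfrac74\sqrt\Lambda\,E\hat N+e^{-\Lambda/8}.
\end{equation}
If $\mu\ge2\sqrt\Lambda$, then
\begin{equation}\label{redlow}
E[\reg]\ge\tfrac12E\|\hat f-f^*\|^2+\tfrac\mu8E\hat N+\mu_2-1 .
\end{equation}
\end{lemma}

The second replaces the typical set. For an integer $k\ge0$, let $b_{j,k}$ be the $(k+1)$th largest of $|x_{1j}|,\dots,|x_{2n,j}|$, with $b_{j,k}=0$ for $k\ge2n$. Define the trimmed column
\[
u_{j,k}:=\big(x_{ij}1\{|x_{ij}|\le b_{j,k}\}\big)_{i\le2n}\in\mathbb R^{2n}.
\]
It differs from the full column $u_{j,0}$ in at most $k$ places. Let $m_j:=\min\{k:\|u_{j,k}\|\le2\|X_j\|\}$.

\begin{lemma}\label{trim}
For every $q_*$ and $t\ge0$, we have $\Pr(m_j\ge t)\le e^{-t/8}$. Hence $Em_j^2\le128$ and $E\sum_j(m_j-8\Lambda)_+\le2$.
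\end{lemma}

In the proof, each selected feature is charged $O(\Lambda)$ exceptional points. By \eqref{dfb}, the expected number of selected features is $O(1+\sqrt\Lambda E\hat N)$. These two facts produce the exponent $3/2$.

The change of loss from \eqref{ktbound} to a bounded one cannot be avoided.

\begin{theorem}[failure of the R\'enyi bound]\label{renyifail}
Fix $n\ge2$, $p\ge n+2$, $\lambda\in(0,1)$, $\mu>0$ and $\mu_2\ge0$. For every $C>0$ there are a finitely supported $q_*$ and a $\theta^*$ such that $nE\,d_\lambda(p_*,p_{\hth})>C\,\Red$.
\end{theorem}

\subsection{Lasso with Gaussian Design}
Let $q_*=\cN(0,\Sigma)$ with $\Sigma$ non-singular. Put $D(\theta):=\|\Sigma^{1/2}(\theta-\theta^*)\|$ and $\hat D:=D(\hth)$. The Kullback--Leibler (KL) divergence is $D^2/2$. A Gaussian integral, also given in \cite{kt}, shows that
\[
d_\lambda(p_*,p_\theta)=\varphi_\lambda(D(\theta)),\qquad\varphi_\lambda(D):=\frac1{2\beta}\log(1+\lambda\beta D^2).
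\]
Define
\[
\Phi_\kappa(D):=\max_{0\le a\le\kappa}\Big\{a\sqrt{1+D^2}-\frac{a^2}2\Big\}-\frac12,\qquad
\kappa(\lambda):=\min\{\kappa>0:\Phi_\kappa\ge\varphi_\lambda\text{ on }[0,\infty)\}.
\]
The function $\Phi_\kappa$ equals the KL divergence when $1+D^2\le\kappa^2$, and it grows linearly afterwards.

\begin{theorem}[optimal coefficient]\label{gauss}
Let $\lambda\in(0,1)$.
\begin{itemize}
\item[(a)] For $\kappa>\kappa(\lambda)$ there is $C=C(\lambda,\kappa)$ such that, for all $n,p,\Sigma,\theta^*$,
\[
nE\,d_\lambda(p_*,p_{\hth})\le\Red
\]
whenever $\mu\ge\kappa\sqrt{2\Lambda}$, $\mu_2\ge C$ and $\max\{n,\mu^2\}\ge C\Lambda$.
\item[(b)] For $0<\kappa<\kappa(\lambda)$, $\mu=\kappa\sqrt{2\Lambda}$ and any fixed $\mu_2$, this inequality fails along a sequence of problems with $\Sigma=I_p$ and $n/\Lambda\to\infty$.
\item[(c)] We have $1\le\kappa(\lambda)^2\le\max\{1,\lambda/(3(1-\lambda))\}$. In particular, $\kappa(\lambda)=1$ for $\lambda\le3/4$.
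\item[(d)] For $\kappa>1$ and $\eta\in(0,1)$ there are $C,c>0$, depending only on $\kappa$ and $\eta$, such that for $\mu\ge\kappa\sqrt{2\Lambda}$ and all $\tau>0$,
\[
\Pr\big((1-\eta)\,n\Phi_\kappa(\hat D)>\reg+\tau\big)\le C\big(e^{-c\tau}+pe^{-cn}\big).
\]
\end{itemize}
\end{theorem}

In contrast to \eqref{ktbound}, part (a) is unconditional and has no remainder that depends on $n$ or $p$, although its constant $\mu_2$ is larger. By (c), the threshold is strictly below \eqref{ktmu} for every $\lambda$. At $\lambda=1/2$ the multiplier of $\sqrt{2\Lambda}$ drops from about $1.458$ to the optimal value $1$. Part (d) is a regret bound for the KL divergence itself in the range $1+\hat D^2\le\kappa^2$. Section \ref{sharp} shows that, for fixed $\kappa$, no multiple of $\Red$ bounds the KL risk for all $\theta^*$.

\section{Proofs of Theorems and Lemmas}\label{proofs}
The labels (F1)--(F4) refer to the Appendix.

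\subsection{Proof of Theorem \ref{general}}
Put
\[
w_{k,i}:=h^2(p_*(\cdot|x_i),r_{k,i})\in[0,2],\qquad T_k:=\sum_{i\le n}w_{k,i},\qquad T_k':=\sum_{i>n}w_{k,i},\qquad\gamma:=\frac\eta{2+\eta}.
\]
Exchange each pair $(x_i,x_{n+i})$ independently with probability $1/2$. This preserves the law of $x^{2n}$ and the value of $T_k+T_k'$. The average of $e^{\gamma(T_k'-T_k)}$ over the exchanges is at most
\[
\exp\Big(\frac{\gamma^2}2\sum_{i\le n}(w_{k,i}-w_{k,n+i})^2\Big)\le e^{\gamma^2(T_k+T_k')}.
\]
Hence $E\exp\{\gamma(1-\gamma)T_k'-\gamma(1+\gamma)T_k\}\le1$. Note that $(1+\gamma)/(1-\gamma)=1+\eta$ and $1/(\gamma(1-\gamma))\le2(1+\eta)^2/\eta$. Kraft's and Jensen's inequalities give $E\Omega\le0$ for
\[
\Omega:=\sup_k\Big\{T_k'-(1+\eta)T_k-\frac{2(1+\eta)^2}{\eta}\tilde L(k)\Big\}.
\]

Let $H'$ be the analogue of $H$ for $i>n$, so that $EH'=nE\,d_H^2(p_*,\hat p)$. Let $\Delta_k$ and $\Delta_k'$ be the sums of $h^2(\hat p(\cdot|x_i),r_{k,i})$ over $i\le n$ and $i>n$. The triangle inequality for $h$ gives
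\[
H'\le(1+\eta)T_k'+(1+1/\eta)\Delta_k',\qquad T_k\le(1+\eta)H+(1+1/\eta)\Delta_k .
\]
Therefore, for every $k$,
\[
H'\le(1+\eta)\Omega+(1+\eta)^3\Big[H+\frac2\eta\big(\Delta_k+\Delta_k'+\tilde L(k)\big)\Big].
\]
Take the infimum over $k$ and then the expectation. The last assertion holds because $h^2$ is at most the R\'enyi divergence of order $1/2$. \qed

\subsection{Proof of Lemma \ref{df}}
By (F1) and (F2), $E\hat s=E\ip\varepsilon{\hat f}$. By (F1) and Poincar\'e's inequality, $E\|\hat f-E\hat f\|^2\le E\hat s$.

Let $t:=\frac32\sqrt\Lambda$ and $P:=\{u:|\ip u{v_j}|\le t\text{ for all }j\}$. Then $\pi:=\Pr(\varepsilon\notin P)\le\frac14e^{-\Lambda/8}$. Write $\varepsilon=\varepsilon_0+\varepsilon_1$, where $\varepsilon_0$ is the projection of $\varepsilon$ onto $P$. The norm $\|\varepsilon_1\|$ is a $1$-Lipschitz function of $\varepsilon$ that vanishes on $P$. The Poincar\'e and Cauchy--Schwarz inequalities give
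\[
E\|\varepsilon_1\|^2\le\pi+(E\|\varepsilon_1\|)^2\le\pi+\pi E\|\varepsilon_1\|^2 .
\]
Thus $E\|\varepsilon_1\|^2\le\frac13e^{-\Lambda/8}$.

We have $\ip{\varepsilon_0}{\hat f}\le t\hat N$, and $E\varepsilon_1=0$ by the symmetry of $P$. Hence
\[
E\hat s\le tE\hat N+E\ip{\varepsilon_1}{\hat f-E\hat f}\le tE\hat N+\tfrac17E\hat s+\tfrac74E\|\varepsilon_1\|^2,
\]
which gives \eqref{dfb}. Finally,
\[
\reg=\tfrac12\|\hat f-f^*\|^2-\ip\varepsilon{\hat f-f^*}+\mu\hat N+\mu_2 .
\]
The inner product has mean $E\hat s$, and $\mu-\frac74\sqrt\Lambda\ge\mu/8$. This proves \eqref{redlow}. \qed

\subsection{Proof of Lemma \ref{trim}}
Fix an integer $k\ge0$ and randomize the exchanges as before. They do not change $b:=b_{j,k}$ or $\|u_{j,k}\|$. If $b=0$, then $m_j\le k$. Otherwise put $w_i:=\min\{x_{ij}^2/b^2,1\}$ and $W:=\sum_{i\le2n}w_i$. Then
\[
W\ge k+1,\qquad\|u_{j,k}\|^2\le b^2W,\qquad\|X_j\|^2\ge b^2\sum_{i\le n}w_i .
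\]
So $m_j>k$ implies $\sum_{i\le n}w_i<W/4$, that is, $\sum_{i\le n}(w_{n+i}-w_i)>W/2$. Since $\sum_{i\le n}(w_{n+i}-w_i)^2\le W$, Hoeffding's inequality bounds the probability of this event by $e^{-W/8}\le e^{-(k+1)/8}$. This is the tail bound. The other two bounds follow by integration, using $8pe^{-\Lambda}=2$. \qed

\subsection{A Symmetric Code for Lasso}
An index consists of $z\in\mathbb Z^p$ and an integer $k_j\ge0$ for each $j$ with $z_j\ne0$. Its densities are normal with unit variance. Their mean vector is
\[
\delta\sum_{j:z_j\ne0}z_j\frac{u_{j,k_j}}{\|u_{j,k_j}\|},\qquad\delta:=2\sqrt\Lambda,
\]
with $0/0=0$. Its length is
\[
\tilde L:=\log2+\Lambda\|z\|_1+(\log2)\sum_{z_j\ne0}(k_j+1)\ \le\ 1+\tfrac32\Lambda\|z\|_1+\sum_{z_j\ne0}k_j .
\]
At most $(2p)^l$ vectors have $\|z\|_1=l$, so Kraft's inequality holds. The code is symmetric. The length assigned to $z$ and the random rounding below are taken from \cite{bhll,cb}. The trimming levels $k_j$ are the new ingredient.

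\begin{lemma}\label{code}
Let $\hat p(\cdot|x_i)=\cN(g_i,1)$ for $i\le2n$. Suppose that $g$ agrees with $\sum_j\theta_ju_{j,k_j}$ outside $q$ coordinates, for some $\theta$ and $k_1,\dots,k_p$. Put $a_j:=|\theta_j|\|u_{j,k_j}\|$. Then
\[
K\le1+2q+\sum_j\Big[\tfrac54\sqrt\Lambda\,a_j+k_j\min\Big\{1,\frac{a_j}{2\sqrt\Lambda}\Big\}\Big].
\]
\end{lemma}
\begin{proof}
Round each $\theta_j\|u_{j,k_j}\|/\delta$ independently and without bias to an adjacent integer $z_j$. Then $E|z_j|=a_j/\delta$, $\mathrm{Var}(z_j)\le a_j/\delta$ and $\Pr(z_j\ne0)\le\min\{1,a_j/\delta\}$. By \eqref{hel}, the expected sum of squared Hellinger distances is at most $2q+\frac\delta4\sum_ja_j$. Add the expected length, and use $\delta/4+3\Lambda/(2\delta)=\frac54\sqrt\Lambda$. An infimum is at most an average.
\end{proof}

\subsection{Proofs of Theorem \ref{ratio}(a) and Theorem \ref{usual}}
We may assume $\Red<\infty$. Averaging over $X$, Lemma \ref{df} holds for random design as well. Theorem \ref{general} with $\eta=1/4$ gives
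\begin{equation}\label{transfer}
nE\,d_H^2(p_*,\hat p)\le2EH+16EK .
\end{equation}
For $\hat p=p_{\hth}$, we have $2H\le\frac12\|\hat f-f^*\|^2$ by \eqref{hel}.

\emph{The factor $\Lambda^{3/2}/\mu$.} Apply Lemma \ref{code} with $\theta=\hth$ and $k_j=m_j$. Then $a_j\le2\hat N_j$ and $q\le\sum_{\hth_j\ne0}m_j$. Hence
\[
K\le1+\tfrac52\sqrt\Lambda\,\hat N+3\sum_{\hth_j\ne0}m_j\le1+\tfrac52\sqrt\Lambda\,\hat N+24\Lambda\hat s+3\sum_j(m_j-8\Lambda)_+ .
\]
Lemma \ref{trim}, inequality \eqref{dfb} and $\Lambda e^{-\Lambda/8}\le3$ give $EK\le79+44\Lambda^{3/2}E\hat N$. Compare \eqref{transfer} with \eqref{redlow} term by term. For a large absolute constant $C_0$, this yields the bound with the factor $\max\{1,C_0\Lambda^{3/2}/\mu\}$.

\emph{The factor $n/\mu^2$.} Put $S:=\|f^*\|$. If $\hth\ne0$, then $\xi+S>\mu$. Since $\Lambda\le\mu^2/4$,
\[
\Pr(\xi>7\mu/8)\le\tfrac14e^{-17\mu^2/128}\le\mu^{-2}.
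\]
The risk is at most $n\,d_H^2(p_*,p_0)+2n\Pr(\hth\ne0)$, where $p_0$ corresponds to $\theta=0$. Therefore
\[
nE\,d_H^2(p_*,p_{\hth})\le E\big[\min\{S^2/4,2n\}+2n1\{S>\mu/8\}\big]+2n/\mu^2 .
\]
On the other hand, $\hat N\ge\|\hat f\|$, and $\frac12(S-s)^2+\frac\mu8s\ge\frac12\min\{S,\mu/8\}^2$ for all $s\ge0$. So \eqref{redlow} gives
\[
\Red\ge\tfrac12E\min\{S,\mu/8\}^2+1 .
\]
Comparing the two displays on $S\le\mu/8$ and on $S>\mu/8$ yields the factor $\max\{1,512n/\mu^2\}$. This proves Theorem \ref{ratio}(a).

\emph{Theorem \ref{usual}(a).} Let $\hth_j\ne0$, and put $l_j:=\#\{i\le2n:|x_{ij}|>\tau_j\}$. The truncated column is exactly $u_{j,l_j}$. At most $4\|X_j\|^2/\tau_j^2=4\Lambda$ entries of $u_{j,m_j}$ exceed $\tau_j$ in absolute value. Hence
\[
l_j\le m_j+4\Lambda,\qquad\|u_{j,l_j}\|^2\le4\|X_j\|^2+m_j\tau_j^2 .
\]
We choose the levels in Lemma \ref{code} as follows.
\begin{itemize}
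\item If $m_j\le16\Lambda$, take $k_j=l_j\le20\Lambda$. Then $a_j\le\sqrt{20}\hat N_j$, and feature $j$ contributes at most $51\sqrt\Lambda\hat N_j$.
\item If $m_j>16\Lambda$, take $k_j=m_j$. This creates at most $\max\{m_j,l_j\}\le\frac54m_j$ exceptional coordinates. Feature $j$ contributes at most $\frac52\sqrt\Lambda\hat N_j+\frac72m_j$, and $m_j\le2(m_j-8\Lambda)_+$.
\end{itemize}
By Lemma \ref{trim}, $EK\le15+51\sqrt\Lambda E\hat N$.

On the training sample, truncation changes the predictions in $\ell_1$ norm by at most $\sum_{\hth_j\ne0}|\hth_j|\|X_j\|^2/\tau_j=\sqrt\Lambda\hat N$. The Lipschitz property of \eqref{hel} gives $H\le\frac14\|\hat f-f^*\|^2+\sqrt\Lambda\hat N$. Now compare \eqref{transfer} with \eqref{redlow}.

\emph{Theorem \ref{usual}(b).} Let $B_j$ be the event $\|X_j\|^2<nEx_j^2/3$. By (F4), $\Pr(B_j)\le e^{-2n/(9k_4)}\le(4p)^{-2}$. Take $k_j=m_j1_{B_j}$. Outside $B_j$,
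\[
E\big[\|u_{j,0}\|\,\big|\,x^n,y^n\big]\le\big(\|X_j\|^2+nEx_j^2\big)^{1/2}\le2\|X_j\| .
\]
So $E[a_j|x^n,y^n]\le2\hat N_j$ both on and outside $B_j$. By Lemma \ref{trim} and the Cauchy--Schwarz inequality, $\sum_jEk_j\le\sqrt{128}/4\le3$. Since $q\le\sum_jk_j$, Lemma \ref{code} gives $EK\le10+\frac52\sqrt\Lambda E\hat N$. We conclude as before. \qed

\subsection{Proof of Theorem \ref{ratio}(b)}
Let $A$ be a large absolute constant. Suppose first that $\Gamma<A^2$. Take $x=(1,0,\dots,0)$ and $\theta^*=n^{-1/2}(1,0,\dots,0)$. Comparison with $\theta=0$ gives $\Red\le C_0+1/2$. With probability at least $1/2$ we have $\hth=0$, and then $n\,d_H^2=2n(1-e^{-1/(8n)})\ge1/5$. This suffices.

Now let $\Gamma\ge A^2$ and put $\ell:=\Lambda/A$. Together with $\mu\ge2\sqrt\Lambda$, this gives
\[
\ell\ge2A,\qquad4A\ell\le\mu^2\le n/A^2,\qquad\mu\le\ell^{3/2}.
\]
Below, $O(\cdot)$ hides absolute constants, and $o(\cdot)$ refers to $A\to\infty$, uniformly in the other parameters. Thus $\sqrt\ell=o(\mu)$ and $\mu^2=o(n)$.

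\emph{Step 1: the design.} Put $m:=\lfloor e^\ell\rfloor\le p-2$ and $\pi:=\ell/(4n)$. The first feature is a fair bit, and the second is one minus the first. The next $m$ features are independent of these and of each other. Each is a fresh fair bit, which with probability $\pi$ is replaced by a \emph{spike} $\pm M$ with a fair sign. The number $M\ge10\sqrt n$ is chosen in Step 4. All other features are zero. Let
\[
\theta^*:=\mu\sqrt{8/n}\,(1,1,0,\dots,0),\qquad e:=n^{-1/2}(1,\dots,1)^T,\qquad r_0:=\sqrt2\,\mu e .
\]
Then $f^*=2r_0$. Comparison with $\theta=0$ gives
\begin{equation}\label{redup}
E[\reg\,|\,X]\le4\mu^2+\mu_2 .
\end{equation}

Call a nonzero column \emph{clean} if it contains no spike. Put $\zeta:=\sqrt{2\ell/n}$ and $k:=\lfloor e^{\ell/4}\rfloor$. With probability $1-o(1)$, all of the following hold.
\begin{itemize}
\item[(i)] In each column of bits, the fraction of ones is within $\zeta$ of $1/2$. In each pair of the $m$ independent columns of bits, the fraction of common ones is within $\zeta$ of $1/4$.
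\item[(ii)] No column has more than $n/100$ spikes.
\item[(iii)] At least $k^2$ of the $m$ columns are clean.
\end{itemize}
Indeed, (i) fails with probability $O(m^2e^{-4\ell})$ by Hoeffding's inequality. Property (ii) fails with probability at most $m\exp(\ell/2-n/100)$ by Chernoff's bound. For (iii), the number of columns without a spike is binomial with mean at least $me^{-\ell/3}$.

Fix such an $X$. Clean columns satisfy $\ip{v_j}e=2^{-1/2}+O(\zeta)$. Distinct clean columns among the $m$ satisfy $\ip{v_j}{v_{j'}}=1/2+O(\zeta)$. A column with $q\ge1$ spikes satisfies
\begin{equation}\label{spike}
|\ip{v_j}e|\le\frac{qM+n}{M\sqrt{qn}}\le\frac15 .
\end{equation}

\emph{Step 2: lasso selects many features.} Up to a term that does not depend on $\theta$, the objective is
\[
J(\theta)=\tfrac12\|X\theta-r_0\|^2+\big[\mu N(\theta)-\ip{r_0}{X\theta}\big]-\ip\varepsilon{X\theta}.
\]
By Step 1, the bracket is at least $-O(\zeta)\mu N(\theta)$.

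Split $k^2$ of the clean columns in (iii) into $k$ groups of size $k$. In each group, select the column that maximizes $\ip\varepsilon{v_j}$. Define $\theta^\circ$ by giving each selected $v_j$ the weight $2\mu/k$, and put $f^\circ:=X\theta^\circ$. Then
\[
N(\theta^\circ)=2\mu,\qquad\ip{r_0}{f^\circ}=2\mu^2(1+O(\zeta)),\qquad\|f^\circ\|^2=2\mu^2(1+O(\zeta+1/k)).
\]
Since $\|r_0\|^2=2\mu^2$ and $\mu^2(\zeta+1/k)=o(\mu\sqrt\ell)$, we get
\[
J(\theta^\circ)\le o(\mu\sqrt\ell)-\ip\varepsilon{f^\circ}.
\]
Sudakov's inequality gives $E\ip\varepsilon{f^\circ}\ge2c_1\mu\sqrt\ell$ for an absolute constant $c_1>0$. The variable $\ip\varepsilon{f^\circ}$ is $2\mu$-Lipschitz in $\varepsilon$, so its variance is at most $4\mu^2$.

Next, \eqref{redlow} and \eqref{redup} give $E\hat N\le40\mu$ and $E\|\hat f\|^2\le36\mu^2$. Then \eqref{dfb} gives $E\hat s\le36\mu^2$. By (F1) and (F2),
\[
E\big(\ip\varepsilon{\hat f}-\hat s\big)^2=E\|\hat f\|^2+E\hat s\le72\mu^2 .
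\]
By the inequalities of Markov and Chebyshev and a union bound, with probability at least $0.8-o(1)$,
\begin{equation}\label{event}
\ip\varepsilon{f^\circ}\ge c_1\mu\sqrt\ell,\qquad\xi\le2\sqrt\ell,\qquad\hat N\le400\mu,\qquad|\ip\varepsilon{\hat f}-\hat s|\le30\mu .
\end{equation}
On this event, $J(\hth)\le J(\theta^\circ)$ implies
\begin{equation}\label{basic}
\tfrac12\|\hat f-r_0\|^2+(c_1-o(1))\mu\sqrt\ell\le\ip\varepsilon{\hat f}\le\xi\hat N\le800\mu\sqrt\ell .
\end{equation}
In particular, $\hat s-2\ge c_1\mu\sqrt\ell/2$ when $A$ is large.

\emph{Step 3: the selected columns are clean.} By \eqref{basic}, $\|\hat f-r_0\|=o(\mu)$. The residual is $Y-\hat f=r_0+\varepsilon+(r_0-\hat f)$. By \eqref{spike}, a column containing a spike satisfies
\[
|\ip{Y-\hat f}{v_j}|\le\sqrt2\mu/5+o(\mu)<\mu .
\]
Such a column is therefore inactive.

\emph{Step 4: the risk.} On the event \eqref{event}, $\hth$ also solves the lasso problem restricted to the clean columns. That problem does not depend on $M$. It has only finitely many minimizers with linearly independent active columns, since the fitted vector is unique. Let $\underline\theta>0$ be the smallest absolute value of a nonzero coefficient of these minimizers, or $\infty$ if there is none. Choose $M$ so large that $\Pr(M\underline\theta\ge1)\ge0.9$. All the preceding estimates are uniform in $M$. Hence (i)--(iii), \eqref{event} and $M\underline\theta\ge1$ hold together with probability at least $1/2$.

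On this event, suppose that a new input has a spike in an active coordinate. Reversing the sign of the first such spike moves the prediction by at least $2$ and leaves the true mean unchanged. So the prediction error is at least $1$ with conditional probability at least $1/2$. By \eqref{hel},
\[
d_H^2(p_*,p_{\hth})\ge(1-e^{-1/8})\big(1-(1-\pi)^{\hat s-2}\big)\ge c\min\{1,\mu\ell^{3/2}/n\}.
\]
With $A$ now fixed, the risk $nE\,d_H^2$ is at least $c'\min\{n,\mu\Lambda^{3/2}\}=c'\mu^2\Gamma$ for an absolute $c'>0$. Since $\Red\le4\mu^2+C_0$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{renyifail}}
Let $I$ be uniform on $\{1,\dots,n\}$, and let $T$ be independent and uniform on $\{4,4^2,\dots,4^m\}$. The $j$th feature is $T1\{I=j\}$ for $j\le n$. The next two features are $1\pm n(1\{I=1\}-1\{I=2\})$, and the rest are zero. Let $\theta^*_{n+1}=\theta^*_{n+2}=a/2$, with all other entries zero and $a\ge4(\mu+1)$. The true mean is the constant $a$, and
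\[
\Red\le\mu_2+\mu a\sqrt n\,(n+1).
\]

Consider the event that $I_1,\dots,I_n$ are distinct and all $|\varepsilon_i|\le1$. Its probability is positive and depends only on $n$. On this event, set $\hth_{I_i}=(y_i-\mu)/T_i$, with all other entries zero. The residual is $\mu(1,\dots,1)^T$. The optimality conditions hold with equality for $j\le n$. They hold strictly for the next two columns, because $n<\sqrt{n+2n^2}$. Hence this $\hth$ is the lasso estimate.

We have $y_i-\mu\in[3a/4,5a/4]$. A new input with $I=I_i$ and $T\ne T_i$ therefore has prediction error at least $a/2$. Taking $m\ge e^{\lambda\beta a^2/8}$, we obtain
\[
d_\lambda(p_*,p_{\hth})\ge-\frac1\beta\log\Big(\frac1m+e^{-\lambda\beta a^2/8}\Big)\ge\frac{\lambda a^2}8-\frac{\log2}\beta .
\]
The risk grows quadratically in $a$, while the redundancy grows at most linearly. \qed

\subsection{Proof of Theorem \ref{gauss}(a), (c) and (d)}
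Rescaling features does not change the predictions, so assume $\Sigma_{jj}=1$ for all $j$. Put $t:=\sqrt{2\Lambda}$. Let
\[
F:=\tfrac12\|Y-\hat f\|^2+\mu\hat N,\qquad\text{so that}\qquad\reg=F-\tfrac12\|\varepsilon\|^2+\mu_2 .
\]
In this subsection, constants may depend on $\lambda$, $\kappa$ and $\eta$.

The next lemma is a variant of \cite[Theorem 1]{zkss}, proved by the same use of Gordon's inequality. It keeps the realized value of $\|\varepsilon\|$, and its error term is proportional to $D$. This is what allows $\mu_2$ to be a constant.

\begin{lemma}\label{gordon}
Let $n\ge2$. There is a random variable $Z\ge0$, with $\Pr(Z>z)\le Ce^{-cz^2}$ for absolute constants $C,c>0$, such that for all $\theta$,
\[
\|Y-X\theta\|+t\|\theta\|_1\ge\sqrt{\|\varepsilon\|^2+nD(\theta)^2}-ZD(\theta).
\]
\end{lemma}
\begin{proof}
Let $Z$ be the smallest nonnegative number for which the inequality holds for all $\theta$. Condition on $\varepsilon$, and put $w:=\Sigma^{1/2}(\theta-\theta^*)$, so that $D=\|w\|$. Then $\|Y-X\theta\|=\max_{\|u\|=1}u^T(Gw-\varepsilon)$ for a standard Gaussian matrix $G$. Apply (F3) on an increasing sequence of balls. It shows that $\Pr(Z>z)$ is at most twice the probability that
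\begin{equation}\label{aux}
\|Dg-\varepsilon\|+g'^Tw+t\|\theta\|_1\ge\sqrt{\|\varepsilon\|^2+nD^2}-zD
\end{equation}
fails for some $\theta$. Here $g\in\mathbb R^n$ and $g'\in\mathbb R^p$ are standard Gaussian vectors.

Let $\tilde g$ be the projection of $g$ orthogonal to $\varepsilon$, rescaled to have norm $\sqrt n$. Then
\[
\|Dg-\varepsilon\|\ge\sqrt{\|\varepsilon\|^2+nD^2}-D\|g-\tilde g\| .
\]
The variable $\|g-\tilde g\|$ is at most the absolute value of a standard normal variable plus $|\chi_{n-1}-\sqrt n|$.

Next let $\mathcal C:=\{v:\|\Sigma^{1/2}v\|_\infty\le t,\ v^T\Sigma^{1/2}\theta^*\le0\}$. Every $v\in\mathcal C$ satisfies $v^Tw+t\|\theta\|_1\ge0$. Therefore
\[
g'^Tw+t\|\theta\|_1\ge-D\,\mathrm{dist}(g',\mathcal C).
\]
By symmetry, $\Pr(g'\in\mathcal C)\ge\frac12(1-pe^{-t^2/2})=3/8$. By Gaussian concentration, $\|g-\tilde g\|+\mathrm{dist}(g',\mathcal C)$ has a tail of the stated form. When it is at most $z$, \eqref{aux} holds for all $\theta$.
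\end{proof}

\emph{Part (d).} The case $n=1$ is trivial for large $C$, so let $n\ge2$. Choose $\gamma>0$ so small that $\kappa':=(1-\gamma)\kappa\ge\sqrt{1+\gamma}$ and $(3+\kappa)\gamma\le\eta$. Put $s:=\|\varepsilon\|^2/n$ and
\[
\mathcal E:=\Big\{\min_j\|X_j\|\ge(1-\gamma)\sqrt n,\ \ s\le1+\gamma,\ \ Z\le\gamma\sqrt n\Big\}.
\]
Then $\Pr(\mathcal E^c)\le Cpe^{-cn}$. On $\mathcal E$, for every $a\in[0,\kappa']$, Lemma \ref{gordon} gives
\[
F\ge a\sqrt n\big(\|Y-\hat f\|+t\|\hth\|_1\big)-\frac{na^2}2\ge n\Big(a\sqrt{s+\hat D^2}-\frac{a^2}2\Big)-\kappa Z\sqrt n\,\hat D .
\]
Thus $\reg-\mu_2\ge n\Psi(\hat D)-\kappa Z\sqrt n\hat D$, where
\[
\Psi(D):=\max_{0\le a\le\kappa'}\{a\sqrt{s+D^2}-a^2/2\}-s/2 .
\]
We have $\Psi(0)=\Phi_\kappa(0)=0$ and
\[
\Psi'(D)=D\min\Big\{1,\frac{\kappa'}{\sqrt{s+D^2}}\Big\}\ge(1-2\gamma)D\min\Big\{1,\frac\kappa{\sqrt{1+D^2}}\Big\}=(1-2\gamma)\Phi_\kappa'(D).
\]
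Hence $\Psi\ge(1-2\gamma)\Phi_\kappa$. Also $\Phi_\kappa(D)\ge\sqrt{1+D^2}-1$, so $D\le\Phi_\kappa+\sqrt{2\Phi_\kappa}$. On $\mathcal E$ this gives
\[
\kappa Z\sqrt n\,\hat D\le(\kappa+1)\gamma n\Phi_\kappa(\hat D)+\kappa^2Z^2/(2\gamma).
\]
We conclude that
\begin{equation}\label{good}
(1-\eta)n\Phi_\kappa(\hat D)\le\reg-\mu_2+CZ^2\quad\text{on }\mathcal E ,
\end{equation}
which proves (d).

\emph{Part (c).} If $\kappa<1$, then $\Phi_\kappa(0)=-(1-\kappa)^2/2<0$. So $\kappa(\lambda)\ge1$. For $\kappa\ge1$, both $\Phi_\kappa$ and $\varphi_\lambda$ vanish at $D=0$. Regard them as functions of $\rho:=\sqrt{1+D^2}$. The derivative of $\Phi_\kappa$ is $\min\{\rho,\kappa\}$. The derivative of $\varphi_\lambda$ is
\[
\frac{\lambda\rho}{1-\lambda\beta+\lambda\beta\rho^2}\le\min\Big\{\rho,\ \frac\lambda{2\sqrt{\lambda\beta(1-\lambda\beta)}}\Big\}\le\min\Big\{\rho,\sqrt{\frac\lambda{3\beta}}\Big\},
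\]
because $\lambda\beta\le1/4$. This proves (c).

For (a) we also need a bound that holds outside $\mathcal E$. Put $R:=n\,d_\lambda(p_*,p_{\hth})-\reg+\mu_2$.

\begin{lemma}\label{crude}
Let $A:=\max\{1,\sqrt n/\mu\}$. There is a random variable $\Xi\ge0$ with $E\Xi\le4/\beta$ such that
\[
R\le-F/2+C_\lambda(n\log 2A+\Lambda)+\Xi .
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the minimum of $\|X_1\|,\dots,\|X_p\|$ and $\|Y\|/(1+\theta^{*T}\Sigma\theta^*)^{1/2}$. Each of these has the $\chi_n$ distribution. Then
\[
\hat D\le\|\hth\|_1+\|\Sigma^{1/2}\theta^*\|\le\frac{\hat N+\|Y\|}\nu\le\frac{2(\hat N+\|Y-\hat f\|)}\nu\le\frac{2A\sqrt n}\nu\Big(1+\frac Fn\Big).
\]
Use $\varphi_\lambda(D)\le\beta^{-1}\log(1+D)$ and $\log(1+y)\le\log(2/\beta)+\beta y/2$. This gives
\[
R\le-\frac F2+\frac n\beta\log\frac{2A}\beta+U,\qquad U:=\frac{\|\varepsilon\|^2}2+\frac n\beta\log\Big(1+\frac{2\sqrt n}\nu\Big).
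\]
Chernoff's bound gives $\Pr(\chi_n\le y\sqrt n)\le(\sqrt e\,y)^n$ for $y>0$. Hence $E(\sqrt n/\chi_n)^{n/2}\le2e^{n/4}$. Also $Ee^{\|\varepsilon\|^2/4}=2^{n/2}$. Bounding the maximum of $p+1$ terms by their sum, the Cauchy--Schwarz inequality gives $Ee^{\beta U/4}\le e^{C'(n+\Lambda)}$ for an absolute $C'$. Take $\Xi:=(U-4C'(n+\Lambda)/\beta)_+$ and use $y_+\le e^y$.
\end{proof}

\emph{Part (a).} It suffices to prove $ER\le C$. The ratio $\varphi_\lambda/\Phi_\kappa$ is continuous on $(0,\infty)$. It is at most $\lambda$ where $1+D^2\le\kappa^2$. It is less than $1$ elsewhere, because there $\Phi_\kappa>\Phi_{\kappa(\lambda)}$. It tends to $0$ at infinity. So $\varphi_\lambda\le(1-\eta)\Phi_\kappa$ for some $\eta>0$, and \eqref{good} gives $R\le CZ^2$ on $\mathcal E$.

Choose $C_1\ge2$ such that $\Pr(\mathcal E^c)\le Ce^{-cn/2}$ whenever $n\ge C_1\Lambda$. For such $n$, Lemma \ref{crude} and $A\le\sqrt n$ give
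\[
ER\le C\,EZ^2+C(n\log2n+\Lambda)e^{-cn/2}+4/\beta ,
\]
which is bounded by a constant.

Now let $n<C_1\Lambda$. If the constant in the theorem is large enough, the hypothesis on $\max\{n,\mu^2\}$ gives $A=1$ and $C_\lambda(n\log2+\Lambda)\le\mu^2/4$. When $\hth\ne0$, the optimality conditions give $\|Y-\hat f\|\ge\mu$. Then $F\ge\mu^2/2$, and so $R\le\Xi$. When $\hth=0$, $R$ equals
\[
R_0:=n\,d_\lambda(p_*,p_0)-\log\frac{p_*(y^n|x^n)}{p_0(y^n|x^n)},
\]
and $Ee^{\beta R_0}=1$ by the definition of $d_\lambda$. Hence $ER\le E\Xi+E(R_0)_+\le5/\beta$. \qed

\subsection{Proof of Theorem \ref{gauss}(b)}\label{sharp}
Fix $\kappa>0$ and $D_0\ge0$, and put $\rho:=\sqrt{1+D_0^2}$. Let $n\to\infty$ with $p=\lfloor e^{\sqrt n}\rfloor$, $\Sigma=I_p$ and $\mu=\kappa\sqrt{2\Lambda}$. Let $\theta^*$ equal $D_0/n$ on the first $n^2$ coordinates and zero elsewhere. Since $\hat s\le n$,
\begin{equation}\label{Dlow}
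\hat D^2\ge(1-1/n)D_0^2 .
\end{equation}

The last $p-n^2$ columns are independent of $Y\sim\cN(0,\rho^2I_n)$. Form $n$ groups of $\lfloor(p-n^2)/n\rfloor$ of these columns. From each group select the column with the largest inner product with $e:=Y/\|Y\|$, and let $\bar X$ be the average of the selected columns. Then $\ip{\bar X}e=(1+o_P(1))\sqrt{2\Lambda}$. Given $Y$, the component of $\bar X$ orthogonal to $e$ is centered Gaussian, with expected squared norm below $1$. Since $\Lambda=o(n)$, all column norms are $(1+o_P(1))\sqrt n$, uniformly.

For fixed $u\ge0$, give each selected column the coefficient $u/\sqrt{2\Lambda n}$. The fitted vector is $u\sqrt n\,e+o_P(\sqrt n)$, and $\mu N=\kappa un(1+o_P(1))$. Hence
\[
F/n\le\tfrac12(\rho-u)^2+\kappa u+o_P(1).
\]
The variables $F/n\le\|Y\|^2/(2n)$ are uniformly integrable. Moreover,
\[
\min_{u\ge0}\{\tfrac12(\rho-u)^2+\kappa u\}=\Phi_\kappa(D_0)+\tfrac12 .
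\]
It follows that
\begin{equation}\label{limred}
\limsup_{n\to\infty}\Red/n\le\Phi_\kappa(D_0).
\end{equation}
If $\kappa<\kappa(\lambda)$, choose $D_0$ with $\Phi_\kappa(D_0)<\varphi_\lambda(D_0)$. Then \eqref{Dlow} and \eqref{limred} prove (b). \qed

The same example justifies two remarks in Section \ref{main}. For $\kappa<1$ and $D_0=0$, \eqref{limred} makes the redundancy negative. For any fixed $\kappa$, we have $D_0^2/\Phi_\kappa(D_0)\to\infty$ as $D_0\to\infty$, so no multiple of the redundancy bounds the KL risk.

\section{Conclusion}\label{concl}
We obtained unconditional redundancy bounds for the column-normalized lasso and showed that they are sharp. Without assumptions on the features, the Hellinger bound holds at coefficients of order $\min\{(\log p)^{3/2},\sqrt n\}$. After truncation, or under bounded kurtosis, order $\sqrt{\log p}$ suffices. The R\'enyi bound fails in general, and for Gaussian features its threshold is $\kappa(\lambda)\sqrt{2\log4p}$.

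Our results assume i.i.d.\ data, whereas the general theorem of \cite{kt} allows dependence. The absolute constants in Theorems \ref{ratio} and \ref{usual} are large, and we have not optimized them. When $n=O(\log p)$, Theorem \ref{gauss}(a) gives the bound for $\mu\ge C\sqrt{\log 4p}$, but the optimal constant in that regime remains open.

\section*{Appendix: Published Results Used in the Proofs}
\begin{itemize}
\item[(F1)] \cite[Section 3]{tt12}, applied to the normalized nonzero columns. For fixed $X$, the lasso fit $\hat f$ is unique and is a $1$-Lipschitz function of $Y$. For almost every $Y$, its Jacobian is the orthogonal projection onto the span of the active columns of any minimizer. With our choice of minimizer, this projection has rank $\hat s$.

\item[(F2)] \cite{stein}, \cite[Theorem 2.1]{bz}. If $f:\mathbb R^n\to\mathbb R^n$ is Lipschitz and $\varepsilon\sim\cN(0,I_n)$, then $V:=\ip\varepsilon{f(\varepsilon)}-\mathrm{div}f(\varepsilon)$ satisfies $EV=0$ and $EV^2=E\|f(\varepsilon)\|^2+E\,\mathrm{tr}\big((\nabla f(\varepsilon))^2\big)$.

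\item[(F3)] Gordon's inequality, in the form given in \cite{toh}. Let $G,g,g'$ have independent standard normal entries. Let $w$ and $u$ range over compact sets, and let $\psi$ be continuous. For every real $c$,
\[
\Pr\Big(\min_w\max_u\{u^TGw+\psi(w,u)\}<c\Big)\le2\Pr\Big(\min_w\max_u\{\|w\|g^Tu+\|u\|g'^Tw+\psi(w,u)\}\le c\Big).
\]
Letting $c$ increase to a limit, both inequalities inside the probabilities may be taken strict.

\item[(F4)] Standard inequalities \cite{blm}. For Lipschitz $f$ and standard Gaussian $\varepsilon$, we have $\mathrm{Var}f(\varepsilon)\le E\|\nabla f(\varepsilon)\|^2$ (Poincar\'e). If $f$ is $1$-Lipschitz, then $\Pr(|f(\varepsilon)-Ef(\varepsilon)|>t)\le2e^{-t^2/2}$. If $k$ vectors $v_j$ have mutual distances at least $1/2$, then $E\max_j\ip\varepsilon{v_j}\ge c\sqrt{\log k}$ (Sudakov). For i.i.d.\ $W_i\ge0$ and $t>0$, we have $\Pr(\sum_{i\le n}W_i\le nEW_1-t)\le\exp(-t^2/(2nEW_1^2))$.
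\end{itemize}

\end{document}
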